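\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathsf{d}}
\newcommand{\sph}{\mathsf{sph}}
\newcommand{\Law}{\mathsf{Law}}
\newcommand{\Airy}{\mathsf{Airy}}
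\newcommand{\SO}{\mathsf{SO}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title[The critical SK overlap distribution]{A short proof of the overlap limit theorem for the critical Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B44; secondary 60B20, 60K35.}

\begin{document}

\begin{abstract}
Du and Huang proved that in the critical Ising and spherical Sherrington--Kirkpatrick models, the quenched law of $N^{1/3}R_{1,2}$ converges in Wasserstein distance to a random measure built from the $\Airy_1$ point process.
We give a short proof of the full theorem.
It uses no earlier result on spin glasses, only standard facts on Gaussian matrices and Haar measure.

We condition on the spectrum and average over the eigenvectors.
The two-replica kernel is then a power series with nonnegative coefficients, so the cube and the sphere can be compared one monomial at a time.
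The same series bounds the gradient of the Ising partition function on the orthogonal group, and concentration of measure gives the required uniform integrability.
The spherical model is handled by polar coordinates in the top two eigendirections.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}
\label{s:intro}

Let $W$ be an $N\times N$ GOE matrix, with entries of variance $1/N$ off the diagonal and $2/N$ on it.
For $x,y\in\R^N$ put
\[
  H(x)=\tfrac12(Wx,x),\qquad R(x,y)=(x,y)/N.
\]
At the critical inverse temperature $\beta=1$, the Sherrington--Kirkpatrick (SK) model \cite{SK} and its spherical version \cite{KTJ} are obtained by tilting, by $e^{H}$, the uniform probability measures on $\Sigma_N=\{\pm1\}^N$ and on $S_N=\sqrt N\,\mathbb S^{N-1}$.
We write $\la\cdot\ra$ and $\la\cdot\ra^\sph$ for the two Gibbs averages given $W$, and $R_{1,2}$ for the overlap $R(x^1,x^2)$ of two independent samples.
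Our subject is the pair of random probability measures
\[
  \mu_N=\la\delta(N^{1/3}R_{1,2})\ra,\qquad
  \mu_N^\sph=\la\delta(N^{1/3}R_{1,2})\ra^\sph,
\]
where $\delta(x)$ is the point mass at $x$.
They take values in the space $\cP_2(\R)$ of laws with finite second moment, which carries the $2$-Wasserstein distance $\bbW_2$.
The distance between two laws $\zeta,\zeta'\in\cP_2(\cP_2(\R))$ is
\[
  \cW_2(\zeta,\zeta')=\inf\big\{(\E\,\bbW_2^2(\mu,\mu'))^{1/2}:\ \mu\sim\zeta,\ \mu'\sim\zeta'\big\}.
\]

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $W$, and $\chi_{N,k}=N^{2/3}(2-\lambda_k)$.
For each fixed $K$,
\begin{equation}\label{e:airy}
  (\chi_{N,1},\dots,\chi_{N,K})\Rightarrow(\chi_1,\dots,\chi_K),
\end{equation}
where $\chi=(\chi_1<\chi_2<\cdots)$ is the reflected $\Airy_1$ point process; see \cite[Theorem 1.1]{RRV}.
We give a new proof of the following theorem of Du and Huang \cite[Theorem 1.1]{DH}.

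\begin{thm}\label{t:main}
Let $\fP_{a(\chi)}$ be the random measure in Definition~\ref{d:limit}.
Its law lies in $\cP_2(\cP_2(\R))$, and as $N\to\infty$,
\begin{enumerate}[label=(\alph*)]
  \item $\cW_2\big(\Law(\mu_N),\Law(\fP_{a(\chi)})\big)\to0$;
  \item $\cW_2\big(\Law(\mu_N^\sph),\Law(\fP_{a(\chi)})\big)\to0$.
\end{enumerate}
\end{thm}

Convergence in $\cW_2$ includes convergence of the mean second moment.
As noted in \cite{DH}, this settles Talagrand's \cite[Conjecture 11.7.5]{Tal11}.

\begin{cor}
Both $N^{2/3}\E\la R_{1,2}^2\ra$ and $N^{2/3}\E\la R_{1,2}^2\ra^\sph$ converge to $\E\int x^2\,\fP_{a(\chi)}(\de x)<\infty$.
\end{cor}

The limit is described by a renormalized saddle point equation and a conditioned Gaussian sequence.

\begin{ppn}[Proved in \S\ref{ss:saddle}]\label{p:Psi}
Let $d_k=\chi_k-\chi_1$ and $t_k=(3\pi k/2)^{2/3}$.
Almost surely, $\sum_k(1+d_k)^{-2}<\infty$, the limit
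\[
  \Psi(x;\chi)=\lim_{K\to\infty}\Big(\sum_{k=1}^K\frac1{x+d_k}-\frac2\pi\sqrt{t_K}\Big)
\]
exists for all $x>0$, and $\Psi(\cdot;\chi)$ has exactly one zero $\Delta(\chi)\in(0,\infty)$.
\end{ppn}

Let $\cA=\{a\in\ell^2:a_1\ge a_2\ge\dots\ge0,\ a_3>0\}$, with the $\ell^2$ norm $\|\cdot\|$.
Let $g=(g_k)_{k\ge1}$ be i.i.d.\ standard Gaussians, and for $a\in\cA$ set $T_a=\sum_{k\ge1}a_k(g_k^2-1)$.

\begin{ppn}[Proved in \S\ref{ss:polar}]\label{p:pin}
For each $a\in\cA$, the law of $g$ given $|T_a|\le\eps$ has a weak limit $\nu_a$ on $\R^{\mathbb N}$ as $\eps\downarrow0$.
If $g^{(1)},g^{(2)}\sim\nu_a$ are independent, then $Q_a=\sum_k a_kg_k^{(1)}g_k^{(2)}$ converges almost surely.
\end{ppn}

\begin{dfn}\label{d:limit}
For $a\in\cA$ let $\fP_a=\Law(Q_a)$.
Define $a(\chi)\in\cA$ by $a_k(\chi)=(\Delta(\chi)+d_k)^{-1}$.
\end{dfn}

These are the objects of \cite{DH}, written slightly differently; see Remark~\ref{r:same}.

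\subsection{Related work}

Talagrand \cite[Chapter 11]{Tal11} studied the overlap near $\beta=1$ and conjectured its critical scale.
Du and Huang established that scale in \cite{DH0}.
Their method is a second moment computation for the ratio $X$ of the Ising and spherical partition functions.
They localize it to overlaps of order $N^{-1/3}$ using log-concavity and a sharp lower bound on a two-replica kernel at the origin.
Their proof of Theorem~\ref{t:main} in \cite{DH} takes from \cite{DH0} this localization, regularity of the kernel, a local comparison of overlap densities, and exponential overlap moments for both models.
It also uses the edge estimates that Landon and Sosoe \cite{LS} developed for the spherical model at low temperature.
None of these results is used here.
We do not recover the exponential moments or the rates of \cite{DH0}, and Theorem~\ref{t:main} turns out not to need them.

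Cheng, Liu, Shao and Xu \cite{CLSX} extended the comparison of partition functions to the critical window.
Pei \cite{Pei} transfers the overlap limit to other coupling laws, taking the Gaussian case as an input.
We know of no proof of the Gaussian case other than \cite{DH}.

Several of our ideas are borrowed.
The ratio $X$ and its two-replica kernel come from \cite{DH0}.
The Gaussian description of the spherical overlap and the Hilbert space identity in \S\ref{ss:moments} come from \cite{DH}; we apply the latter to monomials instead of exponentials.
Averaging the Ising model over eigenvectors goes back to Comets \cite{Com}, and Bhattacharya and Sen \cite{BS} computed its second moment given the spectrum.
Inequality \eqref{e:J-product} is a quenched form, with no prefactor, of a bound in \cite{CLSX}, where it also leads to cubic decay.
Deducing a lower tail from convexity, a gradient bound on a set of large probability, and concentration is an argument of Talagrand \cite[\S2.2]{Tal03}, which we move from Gaussian space to the orthogonal group.
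Finally, \S\ref{ss:rigidity} follows the counting function approach of Gustavsson \cite{Gus} and Dallaporta \cite{Dal}.

\subsection{Proof ideas: the spherical model}

As in \cite{DH}, we have $\mu_N^\sph=\fP_{a_N}$ for a finitely supported sequence $a_N$ determined by the spectrum.
We solve the constraint $T_a=0$ for the radius of the first two coordinates.
This realizes all the measures $\nu_a$, finite or infinite, on one probability space, through a weight bounded by $1$.
Continuity and tail bounds for $\fP_a$ follow at once.
The saddle point equation defining $a_N$ is then controlled by a single random variable $L_N$, which measures the distance of the eigenvalues from their classical locations.
Tightness of $L_N$ gives $a_N\to a(\chi)$ by dominated convergence, and its moments give uniform integrability.

\subsection{Proof ideas: the Ising model}

Fix the spectrum.
Second moments over the eigenvectors are averages of a kernel $J(q)=\sum_mJ_mq^{2m}$ over the overlap $q$ of two uniform points.
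The key observation is that $J_m\ge0$.
The $2m$-th moment of $q$ on the cube is at most $e^{m^2/N}$ times that on the sphere.
Thus the two models agree once the terms with $m>N^{0.45}$ are shown to be negligible.
For this it is enough to know the spherical free energy up to an error $O(N^{0.1})$.

This argument controls Ising averages multiplied by $X^2$.
To obtain convergence in $\cW_2$, we must also know that $X$ is very rarely small.
The Dirichlet energy of $X$ on $\SO(N)$ is another sum over the $J_m$, and is $O(N^{0.9})$.
Haar measure concentrates at distance $N^{-1/2}$, so there is a power of $N$ to spare.

\subsection{Notation and standard inputs}\label{ss:inputs}

Throughout, $N$ is sufficiently large, and $c,C>0$ are universal constants that may change between lines.
For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm.
With $\omega_N$ the uniform probability measure on $S_N$, put
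\[
  Z(\beta)=\int e^{\beta H}\,\de\omega_N,\qquad
  X=\frac1{2^NZ(1)}\sum_{x\in\Sigma_N}e^{H(x)}.
\]
Let $\rsc$ be the semicircle law on $[-2,2]$, and define
\[
  \cK(x)=\#\{k:\chi_{N,k}\le x\},\qquad
  \kappa(x)=N\rsc\big([2-N^{-2/3}x,\infty)\big).
\]
On $[0,4N^{2/3}]$ we have $\kappa'(x)=\pi^{-1}\sqrt{x(1-x/(4N^{2/3}))}$.
Let $\tau=\tau_N:[0,N]\to[0,4N^{2/3}]$ be the inverse of $\kappa$.
This formula and $\int(2-x)^{-1}\rsc(\de x)=1$ give
\begin{equation}\label{e:tau}
  cs^{2/3}\le\tau(s)\le Cs^{2/3},\qquad
  \lim_{N\to\infty}\tau_N(s)=(3\pi s/2)^{2/3},\qquad
  \int_0^N\frac{\de s}{\tau(s)}=N^{1/3}.
\end{equation}
Also $\tau(k)-\tau(k-1)\le\tau(1)\le C$, since the semicircle density decreases towards the edges.

Besides \eqref{e:airy}, we use the following published results.
\begin{enumerate}[label=(F\arabic*)]
  \item\label{f:rigid} \emph{Rigidity} \cite[Theorem 2.2]{EYY}.
  With probability at least $1-N^{-2}$,
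  \begin{equation}\label{e:rigid}
    \max_{k\le N}|\chi_{N,k}-\tau(k)|\le N^{0.01},\qquad
    \sup_{x\in\R}|\cK(x)-\kappa(x)|\le N^{0.01}.
  \end{equation}
  \item\label{f:top} \emph{The top eigenvalue} \cite[Theorem 1]{LR}.
  For $0<y\le N^{2/3}$, $\PP(\chi_{N,1}\le-y)\le Ce^{-cy^{3/2}}$.
  \item\label{f:gue} \emph{Reduction to the GUE.}
  Let $W'$ be an independent GOE matrix of size $N+1$, with the same entry variances as $W$.
  Order the $2N+1$ eigenvalues of $W$ and $W'$ together.
  Those in even positions have the law of the spectrum of an $N\times N$ GUE matrix with entry variance $1/N$ \cite{FR}.
  The number of GUE eigenvalues in $[2-N^{-2/3}x,\infty)$ is distributed as a sum of independent Bernoulli variables \cite[Theorem 7]{HKPV}, and its mean is within $C$ of $\kappa(x)$ for all $x$ \cite{GT}.
  \item\label{f:haar} \emph{Concentration of Haar measure} \cite{GM}.
  If $B\subseteq\SO(N)$ has Haar measure at least $1/2$, then the matrices at Frobenius distance at least $r$ from $B$ have measure at most $2e^{-cNr^2}$.
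\end{enumerate}

Let $\cG_N$ be the event that \eqref{e:rigid} holds and that
\begin{equation}\label{e:annealed}
  Z(\beta)\le N^3e^{N\beta^2/4}\qquad\text{for }\beta=\tfrac1N,\tfrac2N,\dots,1.
\end{equation}
This event depends only on the spectrum.
Since $\E Z(\beta)=e^{N\beta^2/4}$, Markov's inequality and \ref{f:rigid} give $\PP(\cG_N^c)\le2N^{-2}$.

\subsection{Organization}
\begin{itemize}
  \item In \S\ref{s:limit} we construct $\fP_a$ and show that its moments are continuous in $a$.
  \item In \S\ref{s:compare} we compare the Ising and spherical models for a fixed spectrum in $\cG_N$.
  \item In \S\ref{s:identify} we pass to the limit at the spectral edge and prove Theorem~\ref{t:main}.
\end{itemize}

\section{Construction of the limit distribution}\label{s:limit}

In this section we prove Proposition~\ref{p:pin} and the following estimate.

\begin{ppn}\label{p:continuity}
For all $a\in\cA$,
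\begin{equation}\label{e:exp}
  \int\exp\Big(\frac{a_2|x|}{8\|a\|^2}\Big)\,\fP_a(\de x)\le C.
\end{equation}
The map $a\mapsto\fP_a$ is continuous from $\cA$ to $(\cP_2(\R),\bbW_2)$, and each moment of $\fP_a$ is continuous in $a$.
\end{ppn}

\subsection{Conditioning by polar coordinates}\label{ss:polar}

Let $\theta$ be uniform on $[0,2\pi)$ and independent of $g$.
For $r\in\R$ define
\begin{align*}
  G_a(r)&=\big(\sqrt{r_+/a_1}\cos\theta,\ \sqrt{r_+/a_2}\sin\theta,\ g_3,g_4,\dots\big),\\
  h_a(r)&=\mathbf 1\{r>0\}\exp\Big(-\frac r2\Big(\frac{\cos^2\theta}{a_1}+\frac{\sin^2\theta}{a_2}\Big)\Big),
\end{align*}
and put
\[
  U_a=\sum_{k\ge3}a_k(g_k^2-1),\qquad Y_a=a_1+a_2-U_a,\qquad w_a=h_a(Y_a)\in[0,1].
\]
Since $a_3>0$, the law of $Y_a$ has no atoms.

\begin{lem}\label{l:weight}
For all $a\in\cA$, $\E w_a\ge c\exp(-9\|a\|/a_2)$.
\end{lem}

\begin{proof}
The variable $U=U_a$ is centered, with $v=\E U^2\le2\|a\|^2$ and $\E U^4\le15v^2$.
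By H\"older's inequality and then Cauchy--Schwarz,
\[
  \sqrt{v/15}\le\E|U|=2\E U_-\le2\sqrt{v\,\PP(U<0)}.
\]
Thus $\PP(U<0)\ge1/60$, while Chebyshev's inequality gives $\PP(U<-16\|a\|)\le1/128$.
When $-16\|a\|\le U<0$, we have $0<Y_a\le18\|a\|$ and hence $w_a\ge\exp(-9\|a\|/a_2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pin}]
Use polar coordinates for $(\sqrt{a_1}g_1,\sqrt{a_2}g_2)$, and call the squared radius $r$.
Then $T_a=r-Y_a$.
So for bounded continuous $F$,
\[
  \frac1{2\eps}\E\big[F(g);|T_a|\le\eps\big]
  =\frac1{2\sqrt{a_1a_2}}\,\E\Big[\frac1{2\eps}\int_{Y_a-\eps}^{Y_a+\eps}h_a(r)F(G_a(r))\,\de r\Big].
\]
The integrand is bounded, and is continuous in $r\ne0$.
Let $\eps\downarrow0$ and divide by the case $F=1$.
This shows that $\nu_a$ exists, with
\[
  \int F\,\de\nu_a=\E[w_aF(G_a(Y_a))]\big/\E w_a.
\]
In particular, the law of $(g_k)_{k\ge3}$ under $\nu_a$ is absolutely continuous with respect to the product Gaussian law.
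As $a\in\ell^2$, the series $Q_a$ converges almost surely.
\end{proof}

Let primes denote an independent copy of $(\theta,g)$.
We have just shown that
\begin{equation}\label{e:rep}
  \int f\,\de\fP_a=\frac{\E[w_aw_a'f(\widehat Q_a)]}{(\E w_a)^2},\qquad
  \widehat Q_a=\sqrt{(Y_a)_+(Y_a')_+}\,\cos(\theta-\theta')+\sum_{k\ge3}a_kg_kg_k'.
\end{equation}

\begin{rmk}\label{r:same}
For positive sequences $a$, \cite{DH} defines $\nu_a$ by giving its first $n$ coordinates the density
\[
  p_{a,>n}\Big(-\sum_{k\le n}a_k(z_k^2-1)\Big)\Big/p_a(0)
\]
relative to the standard Gaussian law.
Here $p_a$ and $p_{a,>n}$ are the densities of $T_a$ and of $\sum_{k>n}a_k(g_k^2-1)$.
They are bounded and continuous, because the characteristic functions are $O(|u|^{-3/2})$.
Conditioning on $|T_a|\le\eps$ gives the same expression with both densities averaged over intervals of length $2\eps$.
Hence the two definitions of $\nu_a$ agree.
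The formula for $\Psi$ in \cite{DH} is obtained from ours by adding and subtracting $\sum_{k=2}^K1/d_k$.
\end{rmk}

\subsection{Tails and continuity}

\begin{proof}[Proof of Proposition~\ref{p:continuity}]
Let $\sigma=\|a\|$ and $V_a=\sum_{k\ge3}a_kg_kg_k'$.
For $|u|\le1/4$, both $\E e^{u(g_k^2-1)}=e^{-u}(1-2u)^{-1/2}$ and $\E e^{ug_kg_k'}=(1-u^2)^{-1/2}$ are at most $e^{2u^2}$.
Therefore $\E e^{|U_a|/(4\sigma)}\le C$ and $\E e^{|V_a|/(4\sigma)}\le C$.
Since $|\widehat Q_a|\le2\sigma+\frac12|U_a|+\frac12|U_a'|+|V_a|$, convexity gives $\E e^{|\widehat Q_a|/(8\sigma)}\le C$.
By \eqref{e:rep} and Lemma~\ref{l:weight},
\[
  \int e^{|x|/(8\sigma)}\,\fP_a(\de x)\le Ce^{18\sigma/a_2}.
\]
Jensen's inequality with exponent $a_2/\sigma\le1$ yields \eqref{e:exp}.

The variables $Y_a$ and $V_a$ are $L^2$-continuous in $a$.
As $\PP(Y_a=0)=0$, both $w_a$ and $\widehat Q_a$ are continuous in probability.
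By \eqref{e:rep} and bounded convergence, $a\mapsto\fP_a$ is weakly continuous.
The tail bound \eqref{e:exp} is locally uniform on $\cA$.
It upgrades weak continuity to continuity of all moments, and hence to continuity in $\bbW_2$.
\end{proof}

\section{Sphere to cube comparison at fixed spectrum}\label{s:compare}

Write $W=O\Lambda O^\top$, where $\Lambda$ is the diagonal matrix of eigenvalues and $O$ is an independent Haar element of $\SO(N)$.
In this section we fix a spectrum for which $\cG_N$ holds, and write $\E_O,\PP_O$ for averages over $O$.
Note that $\|W\|\le3$, and that $Z(\beta)$ and $\mu_N^\sph$ do not depend on $O$.
We prove the following two estimates, uniformly over such spectra.

\begin{ppn}\label{p:compare}
For each integer $j\ge0$ and all $N\ge N_0(j)$,
\[
  \E_O\Big(X\sqrt{\la R_{1,2}^{2j}\ra}-\sqrt{\la R_{1,2}^{2j}\ra^\sph}\Big)^2
  \le2N^{-0.1}\la R_{1,2}^{2j}\ra^\sph+e^{-N^{1/6}}.
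\]
\end{ppn}

\begin{ppn}\label{p:lower}
We have $\PP_O(X<1/4)\le2\exp(-cN^{0.06})$.
\end{ppn}

\subsection{A power series with nonnegative coefficients}

\begin{lem}\label{l:J}
There is an entire function $J(q)=\sum_{m\ge0}J_mq^{2m}$, with all $J_m\ge0$, such that
\begin{equation}\label{e:J}
  \E_O\,e^{H(x)+H(y)}=Z(1)^2J(R(x,y))\qquad\text{for all }x,y\in S_N.
\end{equation}
It satisfies $J''(1)\le9N^2J(1)$ and
\begin{equation}\label{e:J-product}
  J(q)\le Z(1+q)Z(1-q)/Z(1)^2\qquad\text{for }0\le q\le1.
\end{equation}
\end{lem}

\begin{proof}
For orthogonal $u,v\in S_N$, define $J$ by
\[
  Z(1)^2J(q)=\E_O\,e^{(1+q)H(u)+(1-q)H(v)}
  =\E_O\big[e^{H(u)+H(v)}\cosh\big(q(H(u)-H(v))\big)\big].
\]
By Haar invariance the middle expression does not depend on the pair $(u,v)$, and exchanging $u$ and $v$ gives the second equality.
Expanding $\cosh$ shows that $J_m\ge0$.
The bound on $J''(1)$ follows from $|H(u)-H(v)|\le3N$.
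If $R(x,y)=q$, then $xx^\top+yy^\top=(1+q)uu^\top+(1-q)vv^\top$ for an orthogonal pair $u,v\in S_N$, parallel to $x+y$ and $x-y$.
This gives \eqref{e:J}.

Now fix $q\in[0,1]$ and take any $x,y\in S_N$.
The matrix $(1+q)xx^\top+(1-q)yy^\top$ is positive semidefinite, with rank at most $2$, trace $2N$, and top eigenvalue at least $(1+q)N$.
So it equals $(1+q')uu^\top+(1-q')vv^\top$ for some orthogonal $u,v\in S_N$ and $q'\in[q,1]$.
Hence
\[
  \E_O\,e^{(1+q)H(x)+(1-q)H(y)}=Z(1)^2J(q')\ge Z(1)^2J(q).
\]
Integrating in $x$ and $y$ against $\omega_N$ proves \eqref{e:J-product}.
\end{proof}

Let $b_m$ and $s_m$ be the means of $R(x,y)^{2m}$ for independent uniform points of $\Sigma_N$ and of $S_N$, respectively.
The first inequality below is a known refinement of Khintchine's inequality; see \cite{NO}.

\begin{lem}\label{l:bm}
For $m\ge1$,
\begin{equation}\label{e:recursion}
  Nb_m\le(2m-1)b_{m-1}.
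\end{equation}
Consequently $b_m\le e^{m^2/N}s_m$ and $b_m\le Ce^{-m}(2m/N)^m$.
\end{lem}

\begin{proof}
Let $S=S'+\epsilon$ be a sum of $N$ independent uniform signs, of which $\epsilon$ is the last.
By symmetry and convexity,
\[
  \E S^{2m}=N\,\E[\epsilon S^{2m-1}]
  =N(2m-1)\,\E\,\frac12\int_{-1}^1(S'+t)^{2m-2}\,\de t
  \le N(2m-1)\,\E S^{2m-2}.
\]
This is \eqref{e:recursion}, and it gives $b_m\le(2m-1)!!/N^m$.
The other two bounds follow from the identity $s_m=(2m-1)!!/\prod_{i=0}^{m-1}(N+2i)$ and from Stirling's formula.
\end{proof}

\subsection{Truncation of the series}

We need only a rough bound on $J$.

\begin{lem}\label{l:cubic}
For $0\le q\le1$, $\log J(q)\le Nq^2/2-Nq^3/24+CN^{0.1}$.
\end{lem}

\begin{proof}
Let $\eta=N^{-0.6}$ and $z=2+\eta$.
By \eqref{e:rigid}, $\|W\|\le2+\eta/2$ and $z-\lambda_1\in[\eta/2,2\eta]$.
Let $f$ be smooth and monotone on $[-2-\eta/2,2+\eta/2]$.
Integration by parts and \eqref{e:rigid} bound $|\Tr f(W)-N\int f\,\de\rsc|$ by $N^{0.01}$ times the oscillation of $f$.
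We combine this with the formulas $\int\log(2-x)\,\rsc(\de x)=\frac12$ and $\int(y-x)^{-1}\rsc(\de x)=\frac12(y-\sqrt{y^2-4})$ for $y\ge2$, and obtain
\begin{equation}\label{e:traces}
\begin{gathered}
  \log\det(z-W)=N/2+N\eta+O(N^{0.1}),\\
  \Tr(z-W)^{-1}=N-(1+o(1))N^{0.7},\qquad \Tr(z-W)^{-2}=O(N^{1.3}).
\end{gathered}
\end{equation}

Let $\xi$ be a centered Gaussian vector with covariance $(z-W)^{-1}$, and let $p$ be the continuous density of $|\xi|^2$.
Relative to the standard Gaussian law, $\xi$ has density $\det(z-W)^{1/2}e^{H(x)+(1-z)|x|^2/2}$.
Averaging over the sphere $|x|^2=\beta N$ gives
\[
  p(\beta N)=\det(z-W)^{1/2}\,e^{(1-z)\beta N/2}\,Z(\beta)\,f_N(\beta N),
\]
where $f_N$ is the chi-squared density with $N$ degrees of freedom.
For $\beta\in[1,2]$ we have $\log f_N(\beta N)=\frac N2(\log\beta-\beta+1)+O(\log N)$.
So for these $\beta$, by \eqref{e:traces},
\begin{equation}\label{e:free}
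  \log Z(\beta)=N\Big(\beta-\frac12\log\beta-\frac34\Big)+\frac{N\eta}2(\beta-1)+\log p(\beta N)+O(N^{0.1}).
\end{equation}

We claim that $p\le C$ everywhere and that $\log p(N)\ge-CN^{0.1}$.
Let $\xi_k$ be the coordinates of $\xi$ in the eigenbasis.
The first claim holds because $\xi_1^2+\xi_2^2$ has density at most $(z-\lambda_2)/2$.
For the second, let $D=N-\sum_{k\ge2}\xi_k^2$.
By \eqref{e:traces} and $\E\xi_1^2\le2N^{0.6}$, we have $\E D=(1+o(1))N^{0.7}$ and $\Var D=O(N^{1.3})$.
Thus $D\in(0,2N^{0.7})$ with probability at least $1/2$.
On that interval the density of $\xi_1^2$ is at least $N^{-1}e^{-2N^{0.1}}$.
As $p(N)$ is the mean of this density evaluated at $D$, the claim follows.

Apply \eqref{e:free} at $\beta=1$ and $\beta=1+q$, using $\log(1+q)\ge q-q^2/2+q^3/6$ on $[0,1]$.
At $\beta=1-q$, use \eqref{e:annealed} and $|(\log Z)'|\le3N/2$.
This gives
\begin{align*}
  \log Z(1)&\ge N/4-CN^{0.1},\\
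  \log Z(1+q)&\le N(1+q)^2/4-Nq^3/12+N\eta q/2+CN^{0.1},\\
  \log Z(1-q)&\le N(1-q)^2/4+C\log N.
\end{align*}
Since $\eta q/2\le q^3/24+C\eta^{3/2}$ and $N\eta^{3/2}=N^{0.1}$, the lemma follows from \eqref{e:J-product}.
\end{proof}

\begin{lem}\label{l:truncate}
Let $m_0=N^{0.45}$. Then
\[
  \sum_{m>m_0}m^2J_mb_m\le e^{-N^{1/6}},\qquad
  \sum_{m\ge0}m^iJ_mb_m\le2m_0^i\quad(i=0,1,2).
\]
\end{lem}

\begin{proof}
For $m_0<m\le N/2$, take $q=\sqrt{2m/N}$, so that $Nq^2/2=m$ and $Nq^3\ge N^{0.175}$.
By Lemmas~\ref{l:bm} and~\ref{l:cubic},
\[
  J_mb_m\le Ce^{-m}J_mq^{2m}\le Ce^{-Nq^2/2}J(q)\le e^{-cN^{0.175}}.
\]
For $m>N/2$ we have $b_m\le b_{\lceil N/2\rceil}\le Ce^{-N/2}$.
By Lemmas~\ref{l:J} and~\ref{l:cubic},
\[
  \sum_{m>N/2}m^2J_mb_m\le Ce^{-N/2}J''(1)\le CN^2e^{-N/2}J(1)\le e^{-cN}.
\]
This proves the first bound, since $0.175>1/6$.
Integrating \eqref{e:J} over $S_N\times S_N$ gives $\sum_mJ_ms_m=1$.
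Hence $\sum_{m\le m_0}J_mb_m\le e^{m_0^2/N}=1+o(1)$, and the second bound follows.
\end{proof}

\subsection{Comparison of quenched moments}\label{ss:moments}

\begin{proof}[Proof of Proposition~\ref{p:compare}]
Consider the tensors $A=N^{-j}\la x^{\otimes2j}\ra$ and $A^\sph=N^{-j}\la x^{\otimes2j}\ra^\sph$.
Their squared Euclidean norms are $\la R_{1,2}^{2j}\ra$ and $\la R_{1,2}^{2j}\ra^\sph$.
By \eqref{e:J}, the three quantities $\E_O|XA|^2$, $\E_O(XA,A^\sph)$ and $\E_O|A^\sph|^2$ are the averages of $J(R(x,y))R(x,y)^{2j}$ over $\Sigma_N\times\Sigma_N$, $\Sigma_N\times S_N$ and $S_N\times S_N$.
The last two agree, because for uniform $y\in S_N$ the law of $R(x,y)$ does not depend on $x\in S_N$.
Thus
\begin{equation}\label{e:second}
  \E_O\big[X^2\la R_{1,2}^{2j}\ra\big]=\sum_mJ_mb_{m+j},\qquad
  \E_O(XA,A^\sph)=\la R_{1,2}^{2j}\ra^\sph=\sum_mJ_ms_{m+j}.
\end{equation}
Expand the square and split the sum at $m_0$.
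Lemmas~\ref{l:bm} and~\ref{l:truncate}, with $b_{m+j}\le b_m$, give
\[
  \E_O|XA-A^\sph|^2=\sum_mJ_m(b_{m+j}-s_{m+j})
  \le\big(e^{(m_0+j)^2/N}-1\big)\la R_{1,2}^{2j}\ra^\sph+e^{-N^{1/6}}.
\]
The prefactor is at most $2N^{-0.1}$ for large $N$.
The reverse triangle inequality finishes the proof.
\end{proof}

\subsection{Lower tail of the partition function}

Let $M=\la xx^\top\ra$ be the Ising correlation matrix, and write $[W,M]=WM-MW$.

\begin{lem}\label{l:gradient}
We have $\E_O[X^2\|M\|_F^2]\le CN^{1.45}$ and $\E_O[X^2\|[W,M]\|_F^2]\le CN^{0.9}$.
\end{lem}

\begin{proof}
Note that $\|M\|_F^2=N^2\la R_{1,2}^2\ra$.
By \eqref{e:second} and \eqref{e:recursion}, the first expectation is at most $N\sum_m(2m+1)J_mb_m$.
Lemma~\ref{l:truncate} bounds this by $CN^{1.45}$.

For $k<l$, let $\partial_{kl}$ be the derivative at $t=0$ along $O\mapsto\exp(t(e_ke_l^\top-e_le_k^\top))O$.
Then $\partial_{kl}H(y)=-[W,yy^\top]_{kl}$, and so $\partial_{kl}X=-X[W,M]_{kl}$.
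Integration by parts for Haar measure gives
\[
  \frac12\E_O\big[X^2\|[W,M]\|_F^2\big]=\sum_{k<l}\E_O(\partial_{kl}X)^2=-\sum_{k<l}\E_O[X\,\partial_{kl}^2X].
\]
The function $e^{H(y)}$ depends only on $O^\top y$.
Hence $\sum_{k<l}\partial_{kl}^2$ acts on it as the spherical Laplacian $\sum_{k<l}(y_k\partial_{y_l}-y_l\partial_{y_k})^2$ in the variable $y$.
On functions of $q=R(x,y)$, this Laplacian is $(1-q^2)\partial_q^2-(N-1)q\,\partial_q$.
By \eqref{e:J}, the last display therefore equals the average of $(N-1)qJ'(q)-(1-q^2)J''(q)$ over $x,y\in\Sigma_N$.
This average is
\[
  \sum_{m\ge1}2mJ_m\big[(N+2m-2)b_m-(2m-1)b_{m-1}\big]
  \le\sum_{m\ge1}4m(m-1)J_mb_m\le8N^{0.9},
\]
by \eqref{e:recursion} and Lemma~\ref{l:truncate}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Let $B$ be the set of $O\in\SO(N)$ for which
\[
  X\ge1/2,\qquad\|[W,M]\|_F\le N^{0.46},\qquad\|M\|_F\le N^{0.75}.
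\]
Proposition~\ref{p:compare} with $j=0$, Lemma~\ref{l:gradient} and Markov's inequality show that $\PP_O(B)=1-o(1)$.
By \ref{f:haar}, it suffices to prove that $X(O')\ge1/4$ whenever $\|O'-O\|_F\le N^{-0.47}$ for some $O\in B$.

Let $W$, $M$ and $\la\cdot\ra$ correspond to $O$.
Write $O'=(I+E)O$, so that $\|E\|_F\le N^{-0.47}$.
Orthogonality gives $E^\top=-E-EE^\top$.
Thus the matrix $\widetilde W=O'\Lambda O'^\top$ satisfies
\[
  \widetilde W-W=EW-WE+EWE^\top-WEE^\top.
\]
Since $\Tr(M(EW-WE))=\Tr(E[W,M])$,
\[
  |\Tr(M(\widetilde W-W))|\le\|E\|_F\|[W,M]\|_F+2\|M\|\|W\|\|E\|_F^2\le N^{-0.01}+6N^{-0.19}.
\]
The matrices $W$ and $\widetilde W$ have the same value of $Z(1)$.
So Jensen's inequality gives
\[
  \frac{X(O')}{X(O)}=\big\la e^{((\widetilde W-W)x,x)/2}\big\ra\ge e^{\Tr(M(\widetilde W-W))/2}\ge\frac12.\qedhere
\]
\end{proof}

\section{Identification of the limit}\label{s:identify}

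Put $d_{N,k}=\chi_{N,k}-\chi_{N,1}$, and let $\Delta_N$ be the unique positive zero of
\[
  \Psi_N(x)=\sum_{k=1}^N\frac1{x+d_{N,k}}-N^{1/3}.
\]
Define $a_N\in\cA$ by $a_{N,k}=(\Delta_N+d_{N,k})^{-1}$ for $k\le N$, and $a_{N,k}=0$ for $k>N$.

Consider the vector $x$ with coordinates $N^{1/3}a_{N,k}^{1/2}g_k$ in the eigenbasis of $W$.
Its density is proportional to $e^{H(x)-\gamma|x|^2/2}$, where $\gamma=\lambda_1+N^{-2/3}\Delta_N$.
Moreover $|x|^2-N=N^{2/3}T_{a_N}$.
Hence its law given $|T_{a_N}|\le\eps$ tends to the spherical Gibbs measure as $\eps\downarrow0$.
For two such vectors, $N^{1/3}R(x,x')=\sum_ka_{N,k}g_kg_k'$.
Therefore
\begin{equation}\label{e:sphere}
  \mu_N^\sph=\fP_{a_N}.
\end{equation}
The last ingredient of Theorem~\ref{t:main} is the following.

\begin{ppn}\label{p:edge}
The sequences $a_N$ have the following properties.
\begin{enumerate}[label=(\alph*)]
  \item\label{i:moment} $\E\big[(\|a_N\|^2/a_{N,2})^4;\cG_N\big]\le C$.
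  \item\label{i:couple} Every subsequence has a further subsequence along which the spectra and $\chi$ can be coupled so that $a_N\to a(\chi)$ in $\ell^2$ almost surely.
\end{enumerate}
\end{ppn}

\subsection{A uniform bound at the edge}\label{ss:rigidity}

Both parts will follow from a bound on
\[
  L_N=1+\max_{k\le N}k^{-1/4}|\chi_{N,k}-\tau(k)|.
\]

\begin{lem}\label{l:L}
For $v\ge1$, $\PP(L_N>1+v,\ \cG_N)\le C\exp(-cv^{3/4})$.
\end{lem}

\begin{proof}
Fix $x$, and abbreviate $\cK=\cK(x)$ and $\kappa=\kappa(x)$.
Let $\cK'$ and $\cK''$ count the eigenvalues in $[2-N^{-2/3}x,\infty)$ of the matrix $W'$ and of the GUE spectrum in \ref{f:gue}.
Then $|\cK+\cK'-2\cK''|\le1$.
An $N\times N$ principal submatrix of $W'$ has the law of $W$.
So by Cauchy interlacing, $\cK'$ is within $1$ of a copy of $\cK$.
For $|u|\le1$ it follows that
\[
  (\E e^{u\cK})^2\le C\,\E e^{u(\cK+\cK')}\le C\,\E e^{2u\cK''}
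  \le C\exp\big((e^{2u}-1)\E\cK''\big)\le Ce^{2u\kappa+Cu^2\kappa}.
\]
Taking $u=\pm(1+\kappa)^{-1/2}$, we get for all $h>0$
\begin{equation}\label{e:count}
  \PP\big(|\cK(x)-\kappa(x)|\ge h\big)\le C\exp\big(-h/\sqrt{1+\kappa(x)}\big).
\end{equation}

Let $k\le N/2$, $t=\tau(k)$ and $1\le y\le N^{2/3}$.
We claim that
\begin{equation}\label{e:single}
  \PP(|\chi_{N,k}-t|>y)\le C\exp\big(-cy/(t+y)^{1/4}\big).
\end{equation}
Recall that $\kappa(t)=k$, and that $c\sqrt x\le\kappa'(x)\le\sqrt x$ on $[0,3N^{2/3}]$.
There are three cases.
\begin{itemize}
  \item If $\chi_{N,k}>t+y$, then $\cK(t+y)<k\le\kappa(t+y)-cy\sqrt{t+y}$. Apply \eqref{e:count}.
  \item If $\chi_{N,k}<t-y$ and $y\le2t$, then $\cK(t-y/2)\ge k\ge\kappa(t-y/2)+cy\sqrt t$. Apply \eqref{e:count}.
  \item If $\chi_{N,k}<t-y$ and $y>2t$, then $\chi_{N,1}<-y/2$. Apply \ref{f:top}.
\end{itemize}
This proves \eqref{e:single}.

On $\cG_N$, the inequality $|\chi_{N,k}-\tau(k)|>vk^{1/4}$ can hold only if $vk^{1/4}\le N^{0.01}$.
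For such $k$, \eqref{e:single} bounds its probability by $C\exp(-cv^{3/4}k^{1/12})$.
Summing over $k$ proves the lemma.
\end{proof}

\subsection{Convergence of the saddle point}\label{ss:saddle}

By \eqref{e:tau},
\[
  \Psi_N(x)=\sum_{k=1}^N\psi_{N,k}(x),\qquad
  \psi_{N,k}(x)=\int_{k-1}^k\Big(\frac1{x+d_{N,k}}-\frac1{\tau(s)}\Big)\de s.
\]
The next lemma is deterministic.

\begin{lem}\label{l:saddle}
Write $L=L_N$.
For each compact $I\subset(0,\infty)$ there is a constant $C_I$ such that
\begin{equation}\label{e:dominate}
  |\psi_{N,k}(x)|\le C_IL^3k^{-13/12}\qquad(x\in I,\ k\le N).
\end{equation}
Moreover,
\begin{equation}\label{e:poly}
  cL^{-3}\le\Delta_N\le CL^9,\qquad a_{N,k}\le CL^5k^{-2/3},\qquad a_{N,2}\ge cL^{-9}.
\end{equation}
\end{lem}

\begin{proof}
Since $|\chi_{N,1}|\le CL$, we have $|d_{N,k}-\tau(s)|\le CLk^{1/4}$ for $s\in[k-1,k]$.
This implies
\begin{equation}\label{e:gaps}
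  cL^{-2}k^{2/3}\le1+d_{N,k}\le CLk^{2/3}.
\end{equation}
For the lower bound, note that $d_{N,k}\ge ck^{2/3}$ if $k^{5/12}$ exceeds a large multiple of $L$, and that otherwise $k^{2/3}\le CL^2$.
So for $k\ge2$ the integrand defining $\psi_{N,k}$ has absolute value
\[
  \frac{|\tau(s)-d_{N,k}-x|}{(x+d_{N,k})\tau(s)}\le C_I\,Lk^{1/4}\cdot L^2k^{-4/3}.
\]
For $k=1$ it is at most $1/x+Cs^{-2/3}$ in absolute value.
This proves \eqref{e:dominate}, and in particular $|\Psi_N(1)|\le CL^3$.

Since $\Psi_N(\Delta_N)=0$, we have
\[
  \sum_{k=1}^N\frac{|\Delta_N-1|}{(1+d_{N,k})(\Delta_N+d_{N,k})}=|\Psi_N(1)|\le CL^3.
\]
The term $k=1$ gives $1/\Delta_N\le CL^3$.
Now suppose that $\Delta_N\ge2$.
Each $k$ with $d_{N,k}\le\Delta_N$ contributes at least $1/(8\Delta_N)$ to the sum.
The equation $\Psi_N(\Delta_N)=0$ forces $\Delta_N^{3/2}\le N$.
So by \eqref{e:gaps} and $d_{N,1}=0$, there are at least $c(\Delta_N/L)^{3/2}$ such indices $k\le N$.
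Hence $\Delta_N^{1/2}L^{-3/2}\le CL^3$, that is, $\Delta_N\le CL^9$.
The bounds on $a_N$ follow from those on $\Delta_N$ and \eqref{e:gaps}.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{p:Psi} and~\ref{p:edge}]
By \eqref{e:poly}, $\|a_N\|^2/a_{N,2}\le CL_N^{19}$.
So Lemma~\ref{l:L} gives Proposition~\ref{p:edge}\ref{i:moment}.

Pad $(\chi_{N,k})_{k\le N}$ with zeros.
By \eqref{e:airy} and Lemma~\ref{l:L}, the pairs $((\chi_{N,k})_k,L_N)$ are tight in $\R^{\mathbb N}\times\R$.
Given a subsequence, Skorokhod's theorem provides a further subsequence and a coupling in which, almost surely, $\chi_{N,k}\to\chi_k$ for all $k$ and $\sup_NL_N<\infty$.
Fix such a realization.

By \eqref{e:tau}, $\psi_{N,k}(x)$ converges to $(x+d_k)^{-1}-\frac2\pi(\sqrt{t_k}-\sqrt{t_{k-1}})$, locally uniformly in $x>0$, where $t_0=0$.
By \eqref{e:dominate} and dominated convergence, the limit $\Psi(\cdot;\chi)$ exists and $\Psi_N\to\Psi(\cdot;\chi)$ locally uniformly.
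By \eqref{e:poly}, the $\Delta_N$ stay in a compact subset of $(0,\infty)$, and each of their limit points is a zero of $\Psi(\cdot;\chi)$.
There is at most one zero, since $\Psi(x;\chi)-1/x$ is nonincreasing.
Thus $\Delta(\chi)$ exists and $\Delta_N\to\Delta(\chi)$.
Also $\sum_k(1+d_k)^{-2}<\infty$ by \eqref{e:gaps}.
This proves Proposition~\ref{p:Psi}, which concerns only the law of $\chi$.

Finally, $a_N\to a(\chi)$ coordinatewise.
The domination $a_{N,k}\le CL_N^5k^{-2/3}$ makes this a convergence in $\ell^2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show that
\begin{equation}\label{e:fourth}
  \E\int x^4\,\de\mu_N^\sph\le C,\qquad \E\int x^4\,\de\mu_N\le C.
\end{equation}
The event $\cG_N^c$ contributes at most $2N^{4/3-2}$ to either expectation.
On $\cG_N$, the spherical bound follows from \eqref{e:sphere}, \eqref{e:exp} and Proposition~\ref{p:edge}\ref{i:moment}.
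Also on $\cG_N$, Proposition~\ref{p:compare} with $j=2$ and Proposition~\ref{p:lower} give
\[
  \E_O\la R_{1,2}^4\ra\le16\,\E_O\big[X^2\la R_{1,2}^4\ra\big]+\PP_O(X<1/4)\le C\la R_{1,2}^4\ra^\sph+N^{-2}.
\]
This proves the Ising bound.

It suffices to prove the theorem along a further subsequence of any given subsequence.
Take the coupling of Proposition~\ref{p:edge}\ref{i:couple}, and complete each spectrum to a GOE matrix with an independent Haar matrix $O$.
Write $\fP=\fP_{a(\chi)}$.
By Proposition~\ref{p:continuity} and \eqref{e:sphere}, $\fP$ is a random element of $\cP_2(\R)$, and almost surely every moment of $\mu_N^\sph$ converges to that of $\fP$.
Fatou's lemma and \eqref{e:fourth} give $\E\int x^4\,\de\fP\le C$.
In particular, $\Law(\fP)\in\cP_2(\cP_2(\R))$.

Multiply the bound of Proposition~\ref{p:compare} by $N^{2j/3}$.
Its right side then tends to zero almost surely.
Since $\PP(\cG_N)\to1$, Markov's inequality given the spectrum shows that
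\[
  X\Big(\int x^{2j}\,\de\mu_N\Big)^{1/2}\longrightarrow\Big(\int x^{2j}\,\de\fP\Big)^{1/2}
  \qquad\text{in probability, for each }j\ge0.
\]
The case $j=0$ says that $X\to1$, so the factor $X$ can be dropped.
All odd moments vanish by symmetry.
After passing to a further subsequence, almost surely every moment of $\mu_N$ converges to that of $\fP$.

By \eqref{e:exp}, $\fP$ is determined by its moments.
Hence $\mu_N$ and $\mu_N^\sph$ almost surely converge to $\fP$ weakly and with their second moments, which means in $\bbW_2$.
Finally,
\[
  \bbW_2^4(\mu,\fP)\le8\int x^4\,\de\mu+8\int x^4\,\de\fP\qquad\text{for all }\mu\in\cP_2(\R).
\]
So by \eqref{e:fourth}, the variables $\bbW_2^2(\mu_N,\fP)$ and $\bbW_2^2(\mu_N^\sph,\fP)$ are bounded in $L^2$, and their means tend to zero.
These means bound the squares of the two $\cW_2$ distances in the theorem.
\end{proof}

\end{document}
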